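\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\dual}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\diverg}{\operatorname{div}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}

\title[Energy rigidity for the primitive equations]{Energy rigidity and the hydrostatic limit for the 3D primitive equations}
\author{Claude}
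\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finite-energy weak solution of the three-dimensional viscous primitive equations is continuous in time with values in $L^2$ and satisfies the energy equality. No energy inequality and no additional integrability are assumed. The result holds for bounded measurable viscosities in basins with Lipschitz side walls and a Lipschitz no-slip bottom. In a flat layer it also holds without any vertical viscosity. Since the velocity is not an admissible test function, we renormalize the equation, using a truncation that preserves both the hydrostatic constraint and the no-slip condition. As applications, we obtain weak-strong uniqueness in the whole energy class and strong convergence in the hydrostatic limit of the Navier--Stokes equations for square-integrable data.
\end{abstract}

\maketitle

\section{Introduction}
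The primitive equations describe a viscous incompressible fluid in hydrostatic balance. They read
\begin{equation}\label{pe}
\left\{
\begin{aligned}
&\partial_t v+\diverg(v\otimes u)+\nabla_x p=\diverg_*(A\nabla_* v)+f,\\
&\partial_z p=0,\qquad \diverg u=0,
\end{aligned}\right.
\end{equation}
and we pose them for $0<t<T$ in a basin
\begin{equation*}
\Omega=\{(x,z):x\in G,\ -h(x)<z<0\}.
\end{equation*}
Here $G$ is a bounded Lipschitz domain in $\R^2$ or the torus $\T^2$, and the depth $h$ is Lipschitz with $h\geq h_0>0$. The velocity $u=(v,w)$ has a horizontal part $v\in\R^2$ and a vertical part $w\in\R$, and it is tangent to $\partial\Omega$. The eddy viscosity $A=A(t,x,z)$ is bounded and measurable, with $A\xi:\xi\geq\nu\abs{\xi}^2$ for some $\nu>0$. We write $\nabla=(\nabla_x,\partial_z)$, and $\nabla_*$ collects the derivatives on which the viscosity acts. We require $v=0$ on a closed part $\Gamma$ of $\partial\Omega$ and impose the natural boundary condition elsewhere. Three regimes are treated:
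\begin{itemize}
\item[(N)] \emph{No-slip basin:} $h$ is arbitrary, $\Gamma$ consists of the side wall and the bottom, and $\nabla_*=\nabla$.
\item[(S)] \emph{Stress-free layer:} $h$ is constant, $\Gamma$ is the side wall, and $\nabla_*=\nabla$.
\item[(H)] \emph{Horizontal viscosity only:} $h$ is constant, $\Gamma$ is the side wall, and $\nabla_*=\nabla_x$.
\end{itemize}
If $G=\T^2$, there is no side wall. The system is the standard model of large-scale ocean dynamics. Its mathematical theory began with the global weak solutions of Lions, Temam and Wang \cite{ltw}. For $H^1$ data, constant viscosities and smooth geometry, global strong solutions were later found by Cao and Titi \cite{cao-titi} and Kobelkov \cite{kobelkov}, and for a no-slip bottom by Kukavica and Ziane \cite{kukavica-ziane} and Hieber and Kashiwabara \cite{hieber}. Strong solutions in regime (H) are due to Cao, Li and Titi \cite{cao-li-titi}.\\

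Let $\norm{\cdot}$ be the norm of $L^2(\Omega)$. A formal multiplication of \eqref{pe} by $v$ gives, for $0\leq s<t\leq T$,
\begin{equation}\label{energy-equality}
\norm{v(t)}^2+2\int_s^t\int_\Omega A\nabla_*v:\nabla_*v=\norm{v(s)}^2+2\int_s^t\dual{f}{v}.
\end{equation}
This identity determines the natural class of weak solutions. To describe it, write $\overline g(x)=\int_{-h(x)}^0g(x,z)\,dz$ for the integral over a water column. Let $\cD$ be the space of smooth $\R^2$-valued fields on $\overline\Omega$ that vanish near $\Gamma$, and let $W$ be its closure in the norm $\norm{\phi}_W^2=\norm{\phi}^2+\norm{\nabla_*\phi}^2$. Set
\begin{equation*}
\cV=\{\phi\in\cD:\diverg_x\overline\phi=0\},\qquad V=\{v\in W:\diverg_x\overline v=0\},
\end{equation*}
and let $H$ be the closure of $\cV$ in $L^2(\Omega)$. For $v\in V$ we always put
\begin{equation}\label{def-w}
u=(v,w),\qquad w(x,z)=\int_z^0\diverg_xv(x,z')\,dz'.
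\end{equation}
\begin{defn}\label{def-weak}
Let $f\in L^2(0,T;W^*)$. A weak solution of \eqref{pe} is a field
\begin{equation*}
v\in\cE:=L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;V)
\end{equation*}
such that, for every $\phi\in\cV$ and in the sense of distributions on $(0,T)$,
\begin{equation*}
\frac{d}{dt}\int_\Omega v\cdot\phi=\int_\Omega(u\cdot\nabla\phi)\cdot v-\int_\Omega A\nabla_*v:\nabla_*\phi+\dual{f}{\phi}.
\end{equation*}
\end{defn}
For the three-dimensional Navier--Stokes equations, it is a classical open question whether solutions in the corresponding class obey the energy equality. To our knowledge, the question has also remained open for the primitive equations, whose nonlinearity is more singular by one derivative. Our main result answers it for \eqref{pe}.
\begin{thm}[Energy rigidity]\label{thm-rigidity}
In each of the regimes \textup{(N)}, \textup{(S)} and \textup{(H)}, every weak solution of \eqref{pe} has a representative in $C([0,T];L^2(\Omega))$. This representative satisfies \eqref{energy-equality} for all $0\leq s<t\leq T$.
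\end{thm}
The coefficients $A$ and $f$ may themselves depend on the solution. Hence the theorem covers bounded state-dependent viscosities, the Coriolis force, the buoyancy force of any square-integrable temperature or salinity, and, in (N) and (S), a square-integrable wind stress.

The obstacle is the term $w\,\partial_zv$. By \eqref{def-w}, the vertical velocity has the integrability of $\nabla_xv$ in $(t,x)$. So $w\,\partial_zv$ is merely integrable in these variables and cannot be paired with the unbounded field $v$. In regime (H), it is not even a function. Accordingly, the energy equality in three dimensions has been proved under additional regularity assumptions, see Binz and Iida \cite{binz-iida}, and \cite{bmt-onsager} for Onsager-type criteria. In the uniqueness theory, an energy inequality is built into the definition or the hypotheses \cite{binz-iida,li-titi-weak}. Even in two dimensions, the uniqueness of Leray--Hopf solutions is very recent \cite{lltw}. If one \emph{assumes} the energy inequality from almost every time, and if global strong solutions are available, then the equality follows by weak-strong uniqueness. That route does not reach general weak solutions. It also fails for rough basins or rough viscosities, where no strong solutions are known, and for regime (H), where there is no vertical smoothing. Below the energy class, convex integration produces non-unique generalised solutions \cite{bmt-nonunique}.\\

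Our first application removes the energy inequality from the weak-strong uniqueness principle.
\begin{thm}[Weak-strong uniqueness]\label{thm-weak-strong}
Let $v$ and $U$ be weak solutions of \eqref{pe} with the same $A$ and $f$, in any of the three regimes. Suppose that
\begin{equation}\label{strong-class}
\int_0^T\int_G\Big(\int_{-h}^0\abs{\partial_zU}^2\,dz\Big)^2dx\,dt<\infty .
\end{equation}
If $v(0)=U(0)$, then $v=U$ on $[0,T]$.
\end{thm}
Condition \eqref{strong-class} holds for strong solutions, that is, for $U\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)$. Since $v(s)\in V$ for almost every $s$, it follows that \emph{every} weak solution is strong for positive times whenever all data in $V$ have global strong solutions. This is the case in the settings of \cite{hieber,kukavica-ziane}.

The second application concerns the derivation of the model. Consider the Navier--Stokes equations in a basin of depth $\eps h$ with vertical viscosity $\eps^2$. After rescaling to $\Omega$, they become
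\begin{equation}\label{ns}
\left\{
\begin{aligned}
&\partial_tv_\eps+\diverg(v_\eps\otimes u_\eps)-\Delta v_\eps+\nabla_xp_\eps=0,\\
&\eps^2\big(\partial_tw_\eps+\diverg(w_\eps u_\eps)-\Delta w_\eps\big)+\partial_zp_\eps=0,\qquad\diverg u_\eps=0,
\end{aligned}\right.
\end{equation}
with $u_\eps=(v_\eps,w_\eps)=0$ on the side wall and the bottom, and $w_\eps=0$, $\partial_zv_\eps=0$ at $z=0$. Az\'erad and Guill\'en \cite{azerad} proved that Leray--Hopf solutions of \eqref{ns} converge weakly, along a subsequence, to a weak solution of \eqref{pe}. Convergence in the energy norm has been shown for more regular data in flat layers, see \cite{li-titi-limit} for the periodic case and \cite{furukawa} for the no-slip case. We obtain it for finite-energy data over a rough bottom.
\begin{thm}[Hydrostatic limit]\label{thm-limit}
Consider regime \textup{(N)} with $A=\mathrm{Id}$ and $f=0$. Let $u_\eps$ be Leray--Hopf solutions of \eqref{ns} with $v_\eps(0)\to v_0$ and $\eps w_\eps(0)\to0$ in $L^2(\Omega)$. Then every sequence $\eps\to0$ has a subsequence along which
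\begin{equation*}
\sup_{[0,T]}\Big(\norm{v_\eps-v}^2+\eps^2\norm{w_\eps}^2\Big)+\int_0^T\Big(\norm{\nabla(v_\eps-v)}^2+\norm{w_\eps-w}^2+\eps^2\norm{\nabla w_\eps}^2\Big)\to0,
\end{equation*}
where $v$ is a weak solution of \eqref{pe} with $v(0)=v_0$.
\end{thm}
In particular, any energy that the Navier--Stokes solutions lose at singularities tends to zero with the aspect ratio. Our proofs need the depth to be bounded below, so they do not cover shorelines. We also make no claim about existence for $L^2$ data in regime (H).

\subsection{Proof strategy}
We build on the proof by Demmel and Wiedemann \cite{demmel} of the energy equality for the two-dimensional Navier--Stokes equations with horizontal viscosity. They show that the pressure is square-integrable, because a Riesz transform averages out the direction in which regularity is missing. They then replace self-testing by renormalization in the sense of DiPerna and Lions \cite{diperna-lions}. Their result was extended to the half-plane in \cite{tan-wu}, and conditional three-dimensional versions appear in \cite{ye}. For the isotropic Navier--Stokes equations, Kukavica \cite{kukavica} had shown that a square-integrable pressure implies the energy equality.

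In \eqref{pe}, the hydrostatic balance provides the averaging. The column norm $(\int\abs{v}^2dz)^{1/2}$ lies in the two-dimensional energy class, hence in $L^4((0,T)\times G)$. In a periodic stress-free layer with $A=\mathrm{Id}$ and $f=0$, the pressure equals $h^{-1}\sum R_iR_j\overline{v_iv_j}$, with $R_i$ the horizontal Riesz transforms, and it is therefore square-integrable. Over a no-slip bottom this computation breaks down. Vertical integration now produces the bottom shear stress, which the energy does not control, and we only obtain square-integrability for time averages of the pressure.

We therefore construct a renormalization that does not see the pressure. It is the truncated energy
\begin{equation*}
J_k(v)=\frac12\int_\Omega\abs{v}^2-\frac12\int_\Omega\big(\abs{v-c}-k-m\big)_+^2 .
\end{equation*}
Here $c$ is a weighted vertical average of $v$. Subtracting a vertical average to remove the pressure goes back to \cite{cao-titi}, and it ensures that the gradient of $J_k$ has the same column integrals as $v$. However, $v-c$ does not vanish at the bottom. The new ingredient is the barrier $m=(z+h)^{-1/2}$, which raises the truncation level to infinity there and restores the no-slip condition. Its cost is controlled by Hardy's inequality and by the $L^4$ bound above. The chain rule for $J_k$ follows by mollification in time, as is usual for parabolic problems with integrable data \cite{blanchard}. In regime (H) we also need a commutator estimate in $z$. Finally, the energy flux through the truncation level vanishes as $k\to\infty$ by dominated convergence.

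We carry this out for a linear transport problem. Theorem \ref{thm-weak-strong} then follows by applying the result to the difference of two solutions. Theorem \ref{thm-limit} follows by comparing the energy equality of the limit with the energy inequality for \eqref{ns}.

\subsection*{Declaration of AI Use} The proofs and the text of this paper were produced by an AI system.

\section{Preliminaries}
We write $Q=(0,T)\times\Omega$ and
\begin{equation*}
\abs{g}_z=\Big(\int_{-h}^0\abs{g}^2\,dz\Big)^{1/2}.
\end{equation*}
The spaces $L^q_xL^r_z$ and $L^q_{t,x}L^r_z$ consist of the functions whose $L^r$ norm over columns belongs to $L^q(G)$ and to $L^q_{t,x}=L^q((0,T)\times G)$, respectively. On the torus, $H^1_0(G)$ means $H^1(\T^2)$. We fix $\psi=\psi(z)\in C^\infty_c(-h_0,0)$ with $\int\psi=1$, and we put
\begin{equation*}
d=z+h(x),\qquad m=\begin{cases}d^{-1/2}&\text{in regime (N)},\\0&\text{in regimes (S) and (H)}.\end{cases}
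\end{equation*}
Unless stated otherwise, constants $C$ depend only on $\Omega$ and on fixed cutoffs and mollifiers. The first lemma collects what the energy class gives on columns.
\begin{lem}\label{lem-columns}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $y\in W$, then $\overline y$ and $\overline{\psi y}$ belong to $H^1_0(G)$, the operator $\nabla_x$ commutes with these column integrals, and
\begin{equation}\label{l4}
\norm{y}_{L^4_xL^2_z}^2\leq C\norm{y}\norm{y}_W .
\end{equation}
In particular, $\cE\subset L^4_{t,x}L^2_z$.
\item If $v\in V$, then $w$ vanishes at both ends of almost every column,
\begin{equation}\label{pointwise-u}
\abs{w}+m\abs{u}\leq C\abs{\nabla_*v}_z,
\end{equation}
and
\begin{equation}\label{solenoidal}
\int_\Omega u\cdot\nabla g=0\quad\text{for all }g\in H^1(\Omega).
\end{equation}
\item $V\subset H$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) In regime (N), extend functions by zero below the bottom. In all regimes, $W$ then embeds into $H^1_0(G;L^2(-\max h,0))$, as one sees on $\cD$. This gives the first claims. It also gives $\abs{y}_z\in H^1_0(G)$ with $\abs{\nabla_x\abs{y}_z}\leq\abs{\nabla_xy}_z$, so \eqref{l4} follows from Lemma \ref{lem-inequalities}.

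(ii) The constraint says that $\overline{\diverg_xv}=0$, so $w=-\int_{-h}^z\diverg_xv\,dz'$. Hence $\abs{w}\leq Cd^{1/2}\abs{\nabla_xv}_z$. In regime (N) we also have $\abs{v}\leq d^{1/2}\abs{\partial_zv}_z$, and \eqref{pointwise-u} follows. If $g$ is smooth on $\overline\Omega$, then $gv\in W$, and integration by parts in $z$ gives
\begin{equation*}
\int_\Omega u\cdot\nabla g=\int_\Omega\diverg_x(gv)=\int_G\diverg_x\overline{gv}=0 .
\end{equation*}
Since $u\in L^2(\Omega)$, this extends to $H^1(\Omega)$ by density.

(iii) Let $v\in V$. Choose $\phi_n\in\cD$ with $\phi_n\to v$ in $L^2(\Omega)$. By Lemma \ref{lem-derham}, there are solenoidal $\varphi_n\in C^\infty_c(G)$ with $\varphi_n\to\overline v$ in $L^2(G)$. The fields $\phi_n+\psi(\varphi_n-\overline{\phi_n})$ lie in $\cV$ and converge to $v$.
\end{proof}
We will allow forces in
\begin{equation*}
\cF:=L^2(0,T;W^*)+L^{4/3}_{t,x}L^2_z .
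\end{equation*}
By \eqref{l4}, we have $\cF\subset L^1(0,T;W^*)$, and $\dual{F}{y}\in L^1(0,T)$ for $F\in\cF$ and $y\in\cE$.

\section{Square-integrable pressure}
In this section we recover the pressure of a stationary problem. The result will be applied to time averages of \eqref{pe}. We will not need a bound that is uniform in the averaging parameter.
\begin{lem}\label{lem-pressure}
Let $F\in W^*$, and let $g\in L^1(\Omega)$ satisfy $\overline{\psi g}\in L^{4/3}(G)$. Assume that $\int_\Omega g\cdot\phi=\dual{F}{\phi}$ for all $\phi\in\cV$. Then there is $p\in L^2(G)$ such that
\begin{equation}\label{pressure-identity}
\int_\Omega g\cdot\phi-\dual{F}{\phi}=\int_Gp\,\diverg_x\overline\phi
\end{equation}
for every Lipschitz field $\phi$ on $\overline\Omega$ that vanishes near $\Gamma$.
\end{lem}
\begin{proof}
Denote the left side of \eqref{pressure-identity} by $L(\phi)$. For $\varphi\in C^\infty_c(G)$ we have $\psi\varphi\in\cD$ and
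\begin{equation*}
\abs{L(\psi\varphi)}\leq\norm{\overline{\psi g}}_{L^{4/3}(G)}\norm{\varphi}_{L^4(G)}+C\norm{F}_{W^*}\norm{\varphi}_{H^1(G)}.
\end{equation*}
Thus $\varphi\mapsto L(\psi\varphi)$ is bounded on $H^1_0(G)$. It vanishes when $\varphi$ is solenoidal, because then $\psi\varphi\in\cV$. Lemma \ref{lem-derham} gives $p\in L^2(G)$ with $L(\psi\varphi)=\int_Gp\diverg_x\varphi$.

If $\phi\in\cD$, then $\phi-\psi\overline\phi\in\cV$. Therefore $L(\phi)=L(\psi\overline\phi)$, which is \eqref{pressure-identity}. Finally, a Lipschitz field that vanishes near $\Gamma$ is, by mollification, a limit of elements of $\cD$ both uniformly and in $W$.
\end{proof}

\section{The truncated energy}
For $y\in L^2(\Omega)$ and $k\geq1$, we decompose $y=c+S_k+R_k$, where
\begin{equation*}
c=c(y):=\overline{\psi y},\qquad R_k=R_k(y):=\big(\abs{y-c}-k-m\big)_+\frac{y-c}{\abs{y-c}} ,
\end{equation*}
and $R_k=0$ where $y=c$. Thus $c$ does not depend on $z$, and $S_k=S_k(y)$ is the projection of $y-c$ onto the disc of radius $k+m$. In particular, $\abs{S_k}\leq k+m$. We define
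\begin{equation*}
J_k(y):=\tfrac12\norm{y}^2-\tfrac12\norm{R_k}^2,\qquad\Phi_k(y):=y-R_k+\psi\overline{R_k}=c+S_k+\psi\overline{R_k}.
\end{equation*}
The cost of the barrier is measured by
\begin{equation*}
\Theta_k=\Theta_k(y):=d^{-1}\abs{y-c}\,\one_{\{R_k\neq0\}}\quad\text{in regime (N)},
\end{equation*}
and we set $\Theta_k:=0$ in the other regimes. In regime (N) we have $\abs{\nabla m}\leq Cm/d$. Moreover, both $m$ and $\abs{R_k}$ are at most $\abs{y-c}$ where $R_k\neq0$. Hence, in all regimes,
\begin{equation}\label{barrier}
\abs{\nabla m}\one_{\{R_k\neq0\}}\leq C\Theta_k,\qquad\abs{R_k}\abs{\nabla m}\leq Cm\Theta_k .
\end{equation}
\begin{lem}\label{lem-truncation}
\begin{enumerate}[label=\textup{(\roman*)}]
\item The functional $J_k$ is of class $C^1$ on $L^2(\Omega)$, with gradient $\Phi_k$. We have $\overline{\Phi_k(y)}=\overline y$ and
\begin{equation}\label{column-lipschitz}
\abs{c(y)-c(y')}+\abs{R_k(y)-R_k(y')}_z\leq C\abs{y-y'}_z .
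\end{equation}
\item If $y\in\cD$, then $\Phi_k(y)$ is Lipschitz and vanishes near $\Gamma$. If $y\in W$, then $R_k$ and $\Phi_k(y)$ belong to $W$, and
\begin{equation}\label{w-bound}
\norm{\Theta_k}+\norm{R_k}_W+\norm{\Phi_k(y)}_W\leq C(1+\norm{y})\norm{y}_W .
\end{equation}
\item Let $y\in\cE$. As $k\to\infty$, we have $\Theta_k\to0$ in $L^2(Q)$, while $R_k\to0$ and $\Phi_k(y)\to y$ in $L^2(0,T;W)\cap L^4_{t,x}L^2_z$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) For $\ell>0$, the function $\xi\mapsto\frac12(\abs{\xi}-\ell)_+^2$ on $\R^2$ has the gradient $(\abs{\xi}-\ell)_+\xi/\abs{\xi}$. This gradient is $1$-Lipschitz in $\xi$ and in $\ell$, which gives \eqref{column-lipschitz}. The derivative of $\frac12\norm{R_k}^2$ in the direction $\phi$ is
\begin{equation*}
\int_\Omega R_k\cdot\big(\phi-\overline{\psi\phi}\big)=\int_\Omega\big(R_k-\psi\overline{R_k}\big)\cdot\phi .
\end{equation*}
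The column integral of $R_k-\psi\overline{R_k}$ is zero because $\int\psi=1$.

(ii) Let $y\in\cD$. Near the side wall, both $y$ and $c$ vanish. Near the bottom in regime (N), the barrier exceeds $\sup\abs{y-c}$. So $R_k$ is Lipschitz and vanishes near $\Gamma$, and the same is true of $\Phi_k(y)$.

Now let $y\in W$. We first estimate $\Theta_k$ in regime (N). Where $\abs{y}\geq\abs{c}$, we have $\Theta_k\leq2\abs{y}/d$. Where $\abs{y}<\abs{c}$ and $R_k\neq0$, we have $d^{-1/2}<\abs{y-c}\leq2\abs{c}$, and so $d>(2\abs{c})^{-2}$. Hardy's inequality (Lemma \ref{lem-inequalities}) gives
\begin{equation}\label{theta}
\abs{\Theta_k}_z^2\leq4\int_{-h}^0\frac{\abs{y}^2}{d^2}\,dz+4\abs{c}^2\int_{(2\abs{c})^{-2}}^\infty\frac{dr}{r^2}\leq16\abs{\partial_zy}_z^2+16\abs{c}^4 .
\end{equation}
Since $\abs{c}\leq C\abs{y}_z$, the bound for $\Theta_k$ in \eqref{w-bound} follows from \eqref{l4}.

Next, $R_k$ is a Lipschitz function of $y-c$ and $m$, and its derivatives vanish almost everywhere on $\{R_k=0\}$. By \eqref{barrier},
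\begin{equation}\label{gradient-r}
\abs{\nabla_*R_k}\leq C\abs{\nabla_*(y-c)}\one_{\{R_k\neq0\}}+C\Theta_k .
\end{equation}
This bounds $\norm{R_k}_W$. To see that $R_k\in W$, approximate $y$ in $W$ by $y_n\in\cD$. The fields $R_k(y_n)$ belong to $W$, are bounded there, and converge to $R_k(y)$ in $L^2(\Omega)$. Finally, $\norm{\psi\overline{R_k}}_W\leq C\norm{R_k}_W$ by Lemma \ref{lem-columns}.

(iii) The sets $\{R_k\neq0\}$ decrease to a null set. We have $\abs{R_k}\leq\abs{y-c}$, and $\Theta_k\leq\Theta_1\in L^2(Q)$ by \eqref{w-bound}. The claims follow from \eqref{gradient-r} and dominated convergence.
\end{proof}
We now say which terms can be tested with $\Phi_k(y)$. Call $g$ \emph{admissible on $\Omega$} if
\begin{equation*}
(1+m)g\in L^1(\Omega)\quad\text{and}\quad\overline g,\ \overline{\psi g}\in L^{4/3}(G).
\end{equation*}
Admissibility on $Q$ is defined in the same way, with $L^1(Q)$ and $L^{4/3}_{t,x}$. For admissible $g$ and $y\in L^4_xL^2_z$, put
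\begin{equation}\label{def-n}
N_k(g,y):=\int_\Omega g\cdot S_k+\int_G\overline g\cdot c+\int_G\overline{\psi g}\cdot\overline{R_k}.
\end{equation}
If $y\in\cD$, this is simply $\int_\Omega g\cdot\Phi_k(y)$. For fixed $k$, the pairing $N_k$ is jointly continuous with respect to the three norms of $g$ above and the $L^4_xL^2_z$ norm of $y$. For the last two terms this follows from \eqref{column-lipschitz}. For the first, note that $S_k/(1+m)$ is bounded by $k$ and depends continuously on $y$ for convergence in measure. The same continuity holds after integration in time.
\begin{prop}[Chain rule]\label{prop-chain}
Let $y\in\cE$ and $F\in\cF$, and let $g$ be admissible on $Q$. Suppose that
\begin{equation*}
\frac{d}{dt}\int_\Omega y\cdot\phi+\int_\Omega g\cdot\phi=\dual{F}{\phi}\quad\text{for all }\phi\in\cV.
\end{equation*}
Then, for all Lebesgue points $s<t$ of $y:(0,T)\to L^2(\Omega)$,
\begin{equation}\label{chain}
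J_k(y(t))-J_k(y(s))=\int_s^t\Big(\dual{F}{\Phi_k(y)}-N_k(g,y)\Big).
\end{equation}
\end{prop}
\begin{proof}
Let a subscript $\tau$ denote mollification in time at scale $\tau$, and fix a time in $(\tau,T-\tau)$. At this time we have $y_\tau\in V$, $\partial_ty_\tau\in L^2(\Omega)$ and $F_\tau\in W^*$, and $g_\tau$ is admissible on $\Omega$. Lemma \ref{lem-pressure} applies to $g_\tau$ and $F_\tau-\partial_ty_\tau$, and it gives a pressure $p\in L^2(G)$.

Choose $y_n\in\cD$ with $y_n\to y_\tau$ in $W$. By Lemma \ref{lem-truncation}, we may insert $\Phi_k(y_n)$ into \eqref{pressure-identity}, and we find
\begin{equation*}
\int_\Omega\partial_ty_\tau\cdot\Phi_k(y_n)+N_k(g_\tau,y_n)-\dual{F_\tau}{\Phi_k(y_n)}=\int_Gp\,\diverg_x\overline{y_n}.
\end{equation*}
The right side tends to zero because $\diverg_x\overline{y_\tau}=0$. By \eqref{column-lipschitz} and \eqref{w-bound}, the fields $\Phi_k(y_n)$ converge to $\Phi_k(y_\tau)$ weakly in $W$. Using also the continuity of $N_k$, we obtain
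\begin{equation}\label{chain-tau}
\frac{d}{dt}J_k(y_\tau)=\int_\Omega\partial_ty_\tau\cdot\Phi_k(y_\tau)=\dual{F_\tau}{\Phi_k(y_\tau)}-N_k(g_\tau,y_\tau).
\end{equation}

We integrate over $(s,t)$ and let $\tau\to0$. On this interval, $y_\tau$ is bounded in $\cE$ and converges to $y$ in $L^4_{t,x}L^2_z$. Hence $\Phi_k(y_\tau)\to\Phi_k(y)$ strongly in $L^4_{t,x}L^2_z$ and weakly in $L^2(s,t;W)$. The two summands of $F_\tau$ converge strongly in the respective dual spaces, and $g_\tau\to g$ in the three norms that define admissibility. So the integral of the right side of \eqref{chain-tau} converges to the right side of \eqref{chain}. At the Lebesgue points $s$ and $t$, we have $y_\tau\to y$ in $L^2(\Omega)$, which identifies the left side.
\end{proof}

\section{The transport term}
In this section, a field $y$ is transported by the velocity $u=(v,w)$ of a second field $v$. We abbreviate
\begin{equation*}
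a:=\abs{v}_z+\abs{y}_z,\qquad b:=\abs{\nabla_*v}_z+\abs{\nabla_*y}_z .
\end{equation*}
If $v,y\in\cE$, then $a\in L^4_{t,x}$ and $b\in L^2_{t,x}$, and thus $ab\in L^{4/3}_{t,x}$.

\subsection{The commutator}
This subsection concerns regime (H) only. Extend $v$ and $y$ evenly, and $w$ oddly, to $2h$-periodic functions of $z$. Since $w$ vanishes at both ends of each column, the identity $\partial_zw=-\diverg_xv$ persists. Let $\eta\geq0$ be an even mollifier on $\R$, and let a superscript $\delta$ denote convolution in $z$ with $\eta_\delta=\delta^{-1}\eta(\cdot/\delta)$. On evenly extended fields, this operation is a self-adjoint contraction of $L^2_z$. It commutes with $\nabla_x$ and preserves column integrals, so it maps $\cV$ to $\cV$ and $V$ to $V\cap H^1(\Omega)$. The next lemma is a columnwise version of \cite[Proposition 5.1]{demmel} and of the commutator lemma in \cite{diperna-lions}.
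\begin{lem}\label{lem-commutator}
In regime \textup{(H)}, let $v,y\in\cE$. Then, as $\delta\to0$,
\begin{equation*}
r_\delta:=\diverg(y\otimes u)^\delta-u\cdot\nabla y^\delta\to0\quad\text{in }L^{4/3}_{t,x}L^1_z .
\end{equation*}
\end{lem}
\begin{proof}
We split
\begin{equation*}
r_\delta=\big[(v\cdot\nabla_xy)^\delta-v\cdot\nabla_xy^\delta\big]+(y\diverg_xv)^\delta+\big[\partial_z(wy)^\delta-w\,\partial_zy^\delta\big]
\end{equation*}
and fix $(t,x)$ such that $a$ and $b$ are finite. In $L^1_z$, the first two terms are bounded by $Cab$, and they converge to $0$ and to $y\diverg_xv$, respectively. The third term equals
\begin{multline*}
\int_\R\eta_\delta'(\zeta)\big(w(z-\zeta)-w(z)\big)y(z-\zeta)\,d\zeta\\
=-\int_\R\zeta\eta'(\zeta)\int_0^1\partial_zw(z-\theta\delta\zeta)\,y(z-\delta\zeta)\,d\theta\,d\zeta .
\end{multline*}
Its $L^1_z$ norm is also at most $Cab$. Translations are continuous in $L^2_z$ and $\int\zeta\eta'(\zeta)\,d\zeta=-1$, so this term converges in $L^1_z$ to $y\,\partial_zw=-y\diverg_xv$. Thus $\norm{r_\delta}_{L^1_z}\to0$ for almost every $(t,x)$, with the majorant $Cab\in L^{4/3}_{t,x}$.
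\end{proof}

\subsection{The flux}
We return to all three regimes. The following estimate says that only the part of $y$ above the truncation level contributes to the energy flux. In regime (H), its right side does not involve $\partial_zy$.
\begin{lem}\label{lem-flux}
Let $v\in V$ and $y\in V\cap H^1(\Omega)$. Then $g=u\cdot\nabla y$ is admissible on $\Omega$, with
\begin{equation}\label{admissible}
\norm{(1+m)g}_{L^1(\Omega)}\leq C\norm{v}_W\norm{\nabla y},\qquad\abs{\overline g}+\abs{\overline{\psi g}}\leq Cab .
\end{equation}
Moreover,
\begin{equation}\label{flux}
\abs{N_k(g,y)}\leq C\int_Gb\,\big(a\abs{R_k}_z+\abs{\Theta_k}_z\big)\,dx .
\end{equation}
\end{lem}
\begin{proof}
By \eqref{pointwise-u}, we have $\norm{(1+m)u}\leq C\norm{v}_W$, which gives the first bound. For $\chi=1$ or $\chi=\psi$, integration by parts along a column shows that
\begin{equation*}
\overline{\chi g}=\overline{\chi\,(v\cdot\nabla_xy+y\diverg_xv)}-\overline{\chi'\,wy}.
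\end{equation*}
This gives the second bound.

We now compute the first two terms in \eqref{def-n}. Let
\begin{equation*}
\beta:=\tfrac12\abs{y-c}^2-\tfrac12\abs{R_k}^2=\tfrac12\abs{S_k}^2+(k+m)\abs{R_k}.
\end{equation*}
This is a $C^1$ function of $y-c$ and $m$, so locally in $\Omega$
\begin{equation*}
\nabla\beta=S_k\cdot\nabla(y-c)+\abs{R_k}\nabla m .
\end{equation*}
By \eqref{barrier},
\begin{equation*}
\abs{u}\abs{\nabla\beta}\leq(k+m)\abs{u}\abs{\nabla(y-c)}+Cm\abs{u}\Theta_k\in L^1(\Omega).
\end{equation*}
On $\{\beta<n\}$ we have $\abs{S_k}\leq\sqrt{2n}$ and $\abs{R_k}\leq n$. Using \eqref{barrier} again, we see that $\min(\beta,n)\in H^1(\Omega)$. We apply \eqref{solenoidal} to this function and let $n\to\infty$. This gives $\int_\Omega u\cdot\nabla\beta=0$, that is,
\begin{equation}\label{flux-1}
\int_\Omega g\cdot S_k=\int_\Omega(v\cdot\nabla_xc)\cdot S_k-\int_\Omega\abs{R_k}\,u\cdot\nabla m .
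\end{equation}

For $\varphi\in C^\infty_c(G)$, we apply \eqref{solenoidal} to $y\cdot\varphi$ and to $\abs{\varphi}^2$, and obtain
\begin{equation}\label{flux-2}
\int_G\overline g\cdot\varphi=-\int_\Omega(v\cdot\nabla_x\varphi)\cdot y,\qquad\int_\Omega(v\cdot\nabla_x\varphi)\cdot\varphi=0 .
\end{equation}
All terms here are continuous in $\varphi\in H^1_0(G)$, because $\overline g\in L^{4/3}(G)$ and $a\in L^4(G)$. So \eqref{flux-2} holds for $\varphi=c$. Combining \eqref{flux-1} and \eqref{flux-2} with $S_k-y=-c-R_k$, we arrive at
\begin{equation*}
N_k(g,y)=-\int_\Omega(v\cdot\nabla_xc)\cdot R_k-\int_\Omega\abs{R_k}\,u\cdot\nabla m+\int_G\overline{\psi g}\cdot\overline{R_k}.
\end{equation*}
Since $\abs{\nabla_xc}\leq Cb$, the first and third terms are bounded by $C\int_Gab\abs{R_k}_z$. By \eqref{barrier} and \eqref{pointwise-u}, the second is bounded by $C\int_\Omega m\abs{u}\Theta_k\leq C\int_Gb\abs{\Theta_k}_z$.
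\end{proof}

\subsection{Renormalization}
We can now prove the energy identity for the linear transport problem.
\begin{prop}\label{prop-linear}
Let $v,y\in\cE$ and $F\in\cF$. Suppose that
\begin{equation}\label{linear}
\frac{d}{dt}\int_\Omega y\cdot\phi=\int_\Omega(u\cdot\nabla\phi)\cdot y+\dual{F}{\phi}\quad\text{for all }\phi\in\cV .
\end{equation}
Then $y$ has a representative in $C([0,T];L^2(\Omega))$, and for all $0\leq s<t\leq T$,
\begin{equation}\label{linear-energy}
\norm{y(t)}^2-\norm{y(s)}^2=2\int_s^t\dual{F}{y}.
\end{equation}
\end{prop}
\begin{proof}
\emph{Step 1: The renormalized balance.} We claim that, for all Lebesgue points $s<t$ of $y$,
\begin{equation}\label{renormalized}
\abs{J_k(y(t))-J_k(y(s))-\int_s^t\dual{F}{\Phi_k(y)}}\leq C\int_0^T\int_Gb\,\big(a\abs{R_k}_z+\abs{\Theta_k}_z\big).
\end{equation}
In regimes (N) and (S), we have $y\in L^2(0,T;H^1(\Omega))$. By \eqref{solenoidal}, the transport term in \eqref{linear} equals $-\int_\Omega g\cdot\phi$ with $g=u\cdot\nabla y$. This $g$ is admissible on $Q$ by \eqref{admissible}. So \eqref{renormalized} follows from Proposition \ref{prop-chain} and Lemma \ref{lem-flux}.

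In regime (H), we test \eqref{linear} with $\phi^\delta$ and obtain
\begin{equation*}
\frac{d}{dt}\int_\Omega y^\delta\cdot\phi+\int_\Omega\big(u\cdot\nabla y^\delta+r_\delta\big)\cdot\phi=\dual{F}{\phi^\delta}.
\end{equation*}
The right side defines an element of $\cF$. The term $u\cdot\nabla y^\delta$ is admissible by \eqref{admissible}, and $r_\delta$ is admissible because $m=0$. Lebesgue points of $y$ are Lebesgue points of $y^\delta$, and mollification does not increase $a$ or $b$. Hence Proposition \ref{prop-chain} and Lemma \ref{lem-flux} give
\begin{multline*}
\abs{J_k(y^\delta(t))-J_k(y^\delta(s))-\int_s^t\dual{F}{\Phi_k(y^\delta)^\delta}}\\
\leq C\int_0^T\int_G\Big(ab\abs{R_k(y^\delta)}_z+(k+a)\norm{r_\delta}_{L^1_z}\Big).
\end{multline*}
Let $\delta\to0$ with $k$ fixed. The commutator term vanishes by Lemma \ref{lem-commutator}. Since $y^\delta\to y$ in $L^4_{t,x}L^2_z$, we get $R_k(y^\delta)\to R_k(y)$ and $\Phi_k(y^\delta)^\delta\to\Phi_k(y)$ in this space. By \eqref{w-bound}, the latter convergence also holds weakly in $L^2(0,T;W)$. This proves \eqref{renormalized} in regime (H).

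\emph{Step 2: Almost all times.} Let $k\to\infty$ in \eqref{renormalized}. We have $b\in L^2_{t,x}$ and $a\in L^4_{t,x}$, so the right side tends to zero by Lemma \ref{lem-truncation}(iii). The same lemma handles the term with $F$. Moreover, $J_k\to\frac12\norm{\cdot}^2$ pointwise on $L^2(\Omega)$. Thus \eqref{linear-energy} holds at all Lebesgue points.

\emph{Step 3: All times.} For almost every time, $y(t)\in V\subset H$. By \eqref{linear}, the functions $t\mapsto\int_\Omega y\cdot\phi$ with $\phi\in\cV$ have absolutely continuous representatives. As $\cV$ is dense in $H$, the field $y$ has a representative in $C_w([0,T];H)$, which we use from now on. By Step 2, the function
\begin{equation*}
e(t):=\norm{y(t)}^2-2\int_0^t\dual{F}{y}
\end{equation*}
equals a constant $e_0$ almost everywhere.

Fix $t_0\in[0,T)$. We use the classical device of extending the solution into the past. Let $\xi$ be the solution from Lemma \ref{lem-lions} with $\xi(0)=y(t_0)$. For $t_0-1<t<t_0$, define
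\begin{equation*}
\tilde y(t)=\xi(t_0-t),\qquad\tilde v(t)=0,\qquad\langle\tilde F(t),\phi\rangle=(\tilde y(t),\phi)_W ,
\end{equation*}
and let $(\tilde y,\tilde v,\tilde F)=(y,v,F)$ for $t\geq t_0$. This triple satisfies \eqref{linear} on both sides of $t_0$. Since $\tilde y$ is weakly continuous at $t_0$, it satisfies \eqref{linear} on the whole interval $(t_0-1,T)$. Step 2 gives
\begin{equation*}
\norm{y(t)}^2-\norm{\xi(t_0-s)}^2=2\int_s^t\langle\tilde F,\tilde y\rangle\quad\text{for almost all }s<t_0<t .
\end{equation*}
Since $\xi$ is strongly continuous, we may let $s\uparrow t_0$, and we find $e(t_0)=e_0$.

The hypotheses are invariant under the substitution $(y,v,F)(t)\mapsto(y,-v,-F)(T-t)$, so $e(T)=e_0$ as well. Hence \eqref{linear-energy} holds for all times. In particular, $\norm{y(t)}$ is continuous, and together with weak continuity this gives $y\in C([0,T];L^2(\Omega))$.
\end{proof}
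\begin{proof}[Proof of Theorem \ref{thm-rigidity}]
Apply Proposition \ref{prop-linear} with $y=v$ and
\begin{equation*}
\dual{F}{\phi}=\dual{f}{\phi}-\int_\Omega A\nabla_*v:\nabla_*\phi .
\end{equation*}
This $F$ belongs to $L^2(0,T;W^*)$, and \eqref{linear-energy} is \eqref{energy-equality}.
\end{proof}

\section{Weak-strong uniqueness}
Because Proposition \ref{prop-linear} is linear in $y$, it applies directly to the difference of two solutions. What remains is the usual anisotropic estimate, as in \cite{cao-titi}.
\begin{proof}[Proof of Theorem \ref{thm-weak-strong}]
Let $y=v-U$, and let $\omega$ be the vertical velocity associated with $y$ by \eqref{def-w}. We subtract the two weak formulations and integrate $\int_\Omega\omega\,U\cdot\partial_z\phi$ by parts in $z$. It follows that $y$ satisfies \eqref{linear}, where $u$ is the velocity of $v$ and
\begin{equation*}
\dual{F}{\phi}=-\int_\Omega A\nabla_*y:\nabla_*\phi+\int_\Omega(y\cdot\nabla_x\phi)\cdot U+\int_\Omega\big(U\diverg_xy-\omega\,\partial_zU\big)\cdot\phi .
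\end{equation*}
Put $\Lambda=\abs{U}_z+\abs{\partial_zU}_z$. Then $\Lambda\in L^4_{t,x}$ by \eqref{strong-class} and \eqref{l4}, and $\abs{U}\leq C\Lambda$ on almost every column. Therefore
\begin{equation*}
\abs{U\otimes y}_z\leq C\Lambda\abs{y}_z\in L^2_{t,x},\qquad\abs{U\diverg_xy-\omega\,\partial_zU}_z\leq C\Lambda\abs{\nabla_xy}_z\in L^{4/3}_{t,x}.
\end{equation*}
So $F\in\cF$. Proposition \ref{prop-linear}, the condition $y(0)=0$ and \eqref{l4} give
\begin{align*}
\norm{y(t)}^2+2\nu\int_0^t\norm{\nabla_*y}^2&\leq C\int_0^t\int_G\Lambda\abs{y}_z\abs{\nabla_xy}_z\leq C\int_0^t\norm{\Lambda}_{L^4(G)}\norm{y}^{1/2}\norm{y}_W^{3/2}\\
&\leq\nu\int_0^t\norm{\nabla_*y}^2+C_\nu\int_0^t\Big(1+\norm{\Lambda}_{L^4(G)}^4\Big)\norm{y}^2 .
\end{align*}
By Gr\"onwall's lemma, $y=0$.
\end{proof}

\section{The hydrostatic limit}
In this section we work in regime (N). A Leray--Hopf solution of \eqref{ns} is a field
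\begin{equation*}
u_\eps\in C_w([0,T];L^2(\Omega))\cap L^2(0,T;H^1(\Omega))
\end{equation*}
with the following properties. We have $v_\eps\in L^2(0,T;V)$, and $w_\eps$ is given by \eqref{def-w} and has zero trace on $\Gamma$. For every smooth solenoidal field $(\phi,\zeta)$ that vanishes near $\Gamma$ and has $\zeta=0$ at $z=0$,
\begin{equation}\label{ns-weak}
\begin{aligned}
\frac{d}{dt}\int_\Omega\big(v_\eps\cdot\phi+\eps^2w_\eps\zeta\big)={}&\int_\Omega\big((u_\eps\cdot\nabla\phi)\cdot v_\eps-\nabla v_\eps:\nabla\phi\big)\\
&+\eps^2\int_\Omega(w_\eps u_\eps-\nabla w_\eps)\cdot\nabla\zeta .
\end{aligned}
\end{equation}
Finally, for every $t\in[0,T]$,
\begin{equation}\label{ns-energy}
\norm{v_\eps(t)}^2+\eps^2\norm{w_\eps(t)}^2+2\int_0^t\Big(\norm{\nabla v_\eps}^2+\eps^2\norm{\nabla w_\eps}^2\Big)\leq\norm{v_\eps(0)}^2+\eps^2\norm{w_\eps(0)}^2 .
\end{equation}
\begin{proof}[Proof of Theorem \ref{thm-limit}]
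We first recover the weak convergence of \cite{azerad}, in the form that we need. By \eqref{ns-energy} and \eqref{pointwise-u}, the fields $v_\eps$ are bounded in $\cE$ and $u_\eps$ is bounded in $L^2(Q)$. Also, $\eps w_\eps$ is bounded in $L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;H^1(\Omega))$.

Given $\phi\in\cV$, let $\zeta$ be its vertical velocity \eqref{def-w}. Then $(\phi,\zeta)$ is a test field for \eqref{ns-weak}. The right side of \eqref{ns-weak} is bounded in $L^2(0,T)$, and its last term is $O(\eps)$ in this space. On the left, $\eps^2\int_\Omega w_\eps\zeta=O(\eps)$ uniformly in time. We have $v_\eps(t)\in H$ for all $t$, and $\cV$ is dense in $H$. The Arzel\`a--Ascoli theorem therefore gives a subsequence with
\begin{equation*}
v_\eps\to v\ \text{ in }C_w([0,T];H),\qquad v_\eps\rightharpoonup v\ \text{ in }L^2(0,T;V),\qquad u_\eps\rightharpoonup u\ \text{ in }L^2(Q).
\end{equation*}
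The embedding $V\subset H$ is compact. So for each $\theta>0$ there is a finite-rank orthogonal projection $P$ on $H$ with $\norm{y}\leq\theta\norm{y}_W+\norm{Py}$ for all $y\in V$. It follows that $v_\eps\to v$ in $L^2(Q)$. We can now pass to the limit in \eqref{ns-weak}, and $v$ is a weak solution of \eqref{pe} with $v(0)=v_0$.

To upgrade the convergence, let $t_\eps\to t$ in $[0,T]$. Then
\begin{equation*}
\Big(v_\eps(t_\eps),\ \sqrt2\,\one_{(0,t_\eps)}\nabla v_\eps\Big)\rightharpoonup\Big(v(t),\ \sqrt2\,\one_{(0,t)}\nabla v\Big)\quad\text{in }L^2(\Omega)\times L^2(Q).
\end{equation*}
By Theorem \ref{thm-rigidity}, the squared norm of the limit is exactly $\norm{v_0}^2$. This is also the limit of the right side of \eqref{ns-energy}. Hence the convergence is strong, and the two terms containing $w_\eps$ on the left of \eqref{ns-energy}, taken at time $t_\eps$, tend to zero.

Choosing $t_\eps=T$, we get $\nabla v_\eps\to\nabla v$ and $\eps\nabla w_\eps\to0$ in $L^2(Q)$. Then $w_\eps\to w$ in $L^2(Q)$ by \eqref{def-w}. Since the times $t_\eps$ were arbitrary and $v\in C([0,T];L^2(\Omega))$, we also get $v_\eps\to v$ and $\eps w_\eps\to0$ in $L^2(\Omega)$, uniformly on $[0,T]$.
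\end{proof}

\appendix
\section{Auxiliary analytic results}
\begin{lem}[Ladyzhenskaya and Hardy inequalities]\label{lem-inequalities}
For $\varphi\in H^1_0(G)$, we have
\begin{equation*}
\norm{\varphi}_{L^4(G)}^2\leq C\norm{\varphi}_{L^2(G)}\norm{\varphi}_{H^1(G)}.
\end{equation*}
For $g\in H^1(0,L)$ with $g(0)=0$, we have
\begin{equation*}
\int_0^L\frac{\abs{g(r)}^2}{r^2}\,dr\leq4\int_0^L\abs{g'(r)}^2\,dr .
\end{equation*}
\end{lem}
\begin{proof}
See \cite[Chapter III, Lemma 3.3]{temam} and \cite[Theorem 327]{hardy}. On the torus, the first inequality follows by a partition of unity.
\end{proof}
\begin{lem}[Solenoidal fields]\label{lem-derham}
The solenoidal fields in $C^\infty_c(G)$ are dense in the solenoidal fields in $H^1_0(G)$. A bounded linear functional on $H^1_0(G;\R^2)$ that vanishes on them has the form $\varphi\mapsto\int_Gp\diverg_x\varphi$ with $p\in L^2(G)$.
\end{lem}
\begin{proof}
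See \cite[Chapter I, Propositions 1.1 and 1.2, and Theorem 1.6]{temam}. On the torus, use Fourier series.
\end{proof}
\begin{lem}[Linear parabolic problem]\label{lem-lions}
For every $\xi_0\in H$, there is $\xi\in C([0,1];H)\cap L^2(0,1;V)$ with $\xi(0)=\xi_0$ and
\begin{equation*}
\frac{d}{dt}\int_\Omega\xi\cdot\phi+(\xi,\phi)_W=0\quad\text{for all }\phi\in V .
\end{equation*}
\end{lem}
\begin{proof}
By Lemma \ref{lem-columns}(iii), the Hilbert space $V$ is continuously and densely embedded in $H$. The claim is then J.-L.~Lions' theorem, see \cite[Theorem 10.9]{brezis}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{azerad} P.~Az\'erad and F.~Guill\'en, \emph{Mathematical justification of the hydrostatic approximation in the primitive equations of geophysical fluid dynamics}, SIAM J. Math. Anal. \textbf{33} (2001), 847--859.

\bibitem{binz-iida} T.~Binz and Y.~Iida, \emph{Uniqueness of weak solutions to the primitive equations in some anisotropic spaces}, arXiv:2309.03443.

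\bibitem{blanchard} D.~Blanchard and F.~Murat, \emph{Renormalised solutions of nonlinear parabolic problems with $L^1$ data: existence and uniqueness}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{127} (1997), 1137--1152.

\bibitem{bmt-onsager} D.~W.~Boutros, S.~Markfelder and E.~S.~Titi, \emph{On energy conservation for the hydrostatic Euler equations: an Onsager conjecture}, Calc. Var. Partial Differential Equations \textbf{62} (2023).

\bibitem{bmt-nonunique} D.~W.~Boutros, S.~Markfelder and E.~S.~Titi, \emph{Nonuniqueness of generalised weak solutions to the primitive and Prandtl equations}, J. Nonlinear Sci. \textbf{34} (2024).

\bibitem{brezis} H.~Brezis, \emph{Functional Analysis, Sobolev Spaces and Partial Differential Equations}, Springer, 2011.

\bibitem{cao-li-titi} C.~Cao, J.~Li and E.~S.~Titi, \emph{Global well-posedness of the three-dimensional primitive equations with only horizontal viscosity and diffusion}, Comm. Pure Appl. Math. \textbf{69} (2016), 1492--1531.

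\bibitem{cao-titi} C.~Cao and E.~S.~Titi, \emph{Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics}, Ann. of Math. (2) \textbf{166} (2007), 245--267.

\bibitem{demmel} J.~Demmel and E.~Wiedemann, \emph{Energy rigidity and weak-strong uniqueness for the 2D anisotropic Navier--Stokes equations}, arXiv:2608.19931.

\bibitem{diperna-lions} R.~J.~DiPerna and P.-L.~Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. \textbf{98} (1989), 511--547.

\bibitem{furukawa} K.~Furukawa, Y.~Giga and T.~Kashiwabara, \emph{The hydrostatic approximation for the primitive equations by the scaled Navier--Stokes equations under the no-slip boundary condition}, J. Evol. Equ. \textbf{21} (2021), 3331--3373.

\bibitem{hardy} G.~H.~Hardy, J.~E.~Littlewood and G.~P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

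\bibitem{hieber} M.~Hieber and T.~Kashiwabara, \emph{Global strong well-posedness of the three dimensional primitive equations in $L^p$-spaces}, Arch. Ration. Mech. Anal. \textbf{221} (2016), 1077--1115.

\bibitem{kobelkov} G.~M.~Kobelkov, \emph{Existence of a solution ``in the large'' for the 3D large-scale ocean dynamics equations}, C. R. Math. Acad. Sci. Paris \textbf{343} (2006), 283--286.

\bibitem{kukavica} I.~Kukavica, \emph{Role of the pressure for validity of the energy equality for solutions of the Navier--Stokes equation}, J. Dynam. Differential Equations \textbf{18} (2006), 461--482.

\bibitem{kukavica-ziane} I.~Kukavica and M.~Ziane, \emph{On the regularity of the primitive equations of the ocean}, Nonlinearity \textbf{20} (2007), 2739--2753.

\bibitem{lltw} J.~Li, L.~Liu, E.~S.~Titi and D.~Wang, \emph{Uniqueness of Leray--Hopf weak solutions to the two-dimensional viscous primitive equations}, arXiv:2610.11339.

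\bibitem{li-titi-weak} J.~Li and E.~S.~Titi, \emph{Existence and uniqueness of weak solutions to viscous primitive equations for a certain class of discontinuous initial data}, SIAM J. Math. Anal. \textbf{49} (2017), 1--28.

\bibitem{li-titi-limit} J.~Li and E.~S.~Titi, \emph{The primitive equations as the small aspect ratio limit of the Navier--Stokes equations: rigorous justification of the hydrostatic approximation}, J. Math. Pures Appl. \textbf{124} (2019), 30--58.

\bibitem{ltw} J.-L.~Lions, R.~Temam and S.~Wang, \emph{On the equations of the large-scale ocean}, Nonlinearity \textbf{5} (1992), 1007--1053.

\bibitem{tan-wu} W.~Tan and F.~Wu, \emph{Energy rigidity and weak--strong uniqueness for the anisotropic Navier--Stokes equations in $\R^2_+$}, arXiv:2611.15703.

\bibitem{temam} R.~Temam, \emph{Navier--Stokes Equations: Theory and Numerical Analysis}, AMS Chelsea Publishing, 2001.

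\bibitem{ye} Y.~Ye, W.~Wei and Y.~Wang, \emph{On energy equality of the 3D anisotropic Navier--Stokes equations}, arXiv:2609.12383.

\end{thebibliography}

\end{document}
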